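# Decay of diagonals and the eigenvalues of finite sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson showed that the essential spectrum of a bounded self-adjoint matrix can be recovered by counting the eigenvalues of its finite sections, provided the sup norms $d_j$ of its diagonals satisfy $\sum j^{1/2}d_j<\infty$. Later work covered all band-dominated matrices. We determine exactly which sequences $(d_j)$ force this conclusion: they are those satisfying the vanishing form of a coefficient condition of C. Fefferman. For every other sequence, the asymptotic behavior of the eigenvalues does not determine the essential spectrum at all.

For decreasing sequences the condition is $jd_j\to0$. When it fails, there are two matrices with different essential spectra whose sections have exactly the same eigenvalues. We also find the threshold for Arveson's Szegő-type limit formula, the optimal number of spurious eigenvalues under power decay, and, for any filtration, the largest $C^*$-algebra to which his theorem on the essential spectrum extends.

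## 1. Introduction

A natural first attempt at computing the spectrum of an infinite self-adjoint matrix is to diagonalize a large finite piece of it. Some of the resulting eigenvalues are artifacts of the truncation. If the entries decay quickly away from the main diagonal, there are few of these and they can be recognized. This paper determines how much decay is needed.

Let $\mathcal F=\{H_n\}$ be a *filtration* of a Hilbert space $H$, that is, an increasing sequence of finite dimensional subspaces with dense union. Let $P_n$ be the projection onto $H_n$. For $A=A^*\in\mathcal B(H)$ put $A_n=P_nA|_{H_n}$, and let $N_n(U)$ count the eigenvalues of $A_n$ in $U$ with multiplicity.

Following Arveson [1], a real number is *essential* if $N_n(U)\to\infty$ for each of its neighborhoods $U$, and *transient* if $N_n(U)$ is bounded for some neighborhood $U$. The essential points form a closed set $\Lambda_e$, and $\Lambda$ denotes the set of limits of convergent sequences $\lambda_n\in\sigma(A_n)$. One always has $\sigma(A)\subseteq\Lambda$ and $\sigma_e(A)\subseteq\Lambda_e$ [1, Theorem 2.3]. For $A$ in a certain Banach algebra $D(\mathcal F)$, Arveson proved [1, Theorem 3.8] that

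$$\sigma_e(A)=\Lambda_e,\tag{1.1}$$

$$\text{each point of }\Lambda\text{ is essential or transient.}\tag{1.2}$$

For matrices with $|a_{ij}|\le d_{|i-j|}$, this applies when $\sum j^{1/2}d_j<\infty$. Roch extended the theory to norm limits of band matrices [9], [10], which covers $\sum d_j<\infty$. In the other direction there is a classical example. The Laurent operator whose symbol is the indicator function of a proper arc is a projection with $d_j=O(1/j)$, and its sections have of the order of $\log n$ eigenvalues near $1/2$ (compare [5]).

We will show that the exact requirement, for an arbitrary nonnegative sequence $d$, is

$$F_m(d):=\Bigg(\sum_{k=1}^\infty\Big(\sum_{j=km}^{(k+1)m-1}d_j\Big)^2\Bigg)^{1/2}\longrightarrow0\qquad(m\to\infty).\tag{1.3}$$

If (1.3) holds, every bounded self-adjoint matrix dominated by $d$ satisfies (1.1) and (1.2). If it fails, each of the two conclusions fails for some such matrix. No other asymptotic procedure can repair this. We find two matrices dominated by $d$ whose essential spectra differ, although the ordered eigenvalue lists of their sections become uniformly close.

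For decreasing $d$ we make the two lists identical for every $n$. The construction begins with a pair of band matrices which answers the question in [1, Remark 3.13]: the eigenvalues of the sections cannot decide whether a transient point lies in the spectrum.

For $d_j=j^{-\alpha}$, Arveson's criterion covers $\alpha>3/2$, and the band-dominated theory covers $\alpha>1$. The following table gives the largest possible growth of $N_n(U)$ for a small neighborhood $U$ of a point outside $\sigma_e(A)$.

| $\alpha>1$ | $\alpha=1$ | $1/2<\alpha<1$ | $\alpha\le1/2$ |
|---|---|---|---|
| bounded | order $\log n$ | order $n^{2-2\alpha}$ | $(1-o(1))\dim H_n$ |

The sufficiency of (1.3) follows quickly from Fefferman's theorem on Hankel matrices, and it is close to existing ideas. The matrices concerned are quasi-banded in the sense of Mascarenhas, Santos and Seidel [7]. The main work is in the necessity. The sequence $d$ may be supported on a very irregular set, and to violate (1.1) we must produce many spurious eigenvalues in *every* large section while keeping a gap in the spectrum of $A$. This requires placing many operators on the same basis vectors without letting them interact. We do so using the solution of the Kadison–Singer problem [6], in the form due to Kyng, Luh and Song [4].

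Section 2 treats general filtrations. Section 3 states the main theorem and reduces it to a construction, which occupies Sections 4 and 5. Section 6 deals with decreasing sequences and power decay.

## 2. Filtrations and their C*-algebras

We begin by finding how far Arveson's theorem extends as a statement about an algebra of operators. Recall that the *degree* of $A$ is $\sup_n\operatorname{rank}(P_nA-AP_n)$. All we need to know about $D(\mathcal F)$ is that it contains the operators of finite degree and lies in their norm closure. Write $s_k(X)$ for the distance from $X$ to the operators of rank less than $k$.

**Definition 2.1.** $\mathcal C(\mathcal F)$ is the set of all $A\in\mathcal B(H)$ such that
$$\lim_{k\to\infty}\ \sup_n\ s_k(P_nA-AP_n)=0.$$

*Remarks.* This says that the commutators form a compact sequence in Roch's sense [10]. The inequality $s_{k+l-1}(X+Y)\le s_k(X)+s_l(Y)$ and the Leibniz rule show that $\mathcal C(\mathcal F)$ is a unital $C^*$-algebra. It contains $D(\mathcal F)$.

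For self-adjoint $A$ we write
$$C_n=(1-P_n)AP_n.$$
The commutator is then $C_n^*-C_n$, so $A\in\mathcal C(\mathcal F)$ iff $\sup_ns_k(C_n)\to0$.

The next estimate is a singular value version of the one in Arveson's proof.

**Lemma 2.2.** *Let $A=A^*$ and $\lambda\in\mathbb R\setminus\sigma_e(A)$. There are $\epsilon>0$ and $q<\infty$ such that for all $n$,*
$$N_n(\lambda-\epsilon,\lambda+\epsilon)\le q+\#\{k:s_k(C_n)>\epsilon\}.$$

*Proof.* Choose $\epsilon$ so that the spectral subspace $K$ of $A$ for $(\lambda-2\epsilon,\lambda+2\epsilon)$ has finite dimension $q$. Let $\xi\perp K$ be a unit vector in the spectral subspace of $A_n$ for $(\lambda-\epsilon,\lambda+\epsilon)$. Then
$$4\epsilon^2\le\|(A-\lambda)\xi\|^2=\|(A_n-\lambda)\xi\|^2+\|C_n\xi\|^2\le\epsilon^2+\|C_n\xi\|^2.$$
So $C_n$ is bounded below by $\sqrt3\,\epsilon$ on a subspace of dimension at least $N_n(\lambda-\epsilon,\lambda+\epsilon)-q$. ∎

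**Theorem 2.3.** *Every self-adjoint element of $\mathcal C(\mathcal F)$ satisfies (1.1) and (1.2). Conversely, let $\mathcal B\subseteq\mathcal B(H)$ be a $C^*$-algebra containing $D(\mathcal F)$, all of whose self-adjoint elements satisfy (1.1) and (1.2). Then $\mathcal B\subseteq\mathcal C(\mathcal F)$.*

*Proof.* If $A=A^*\in\mathcal C(\mathcal F)$, Lemma 2.2 shows that every point outside $\sigma_e(A)$ is transient. Since $\sigma_e(A)\subseteq\Lambda_e$, both conclusions follow.

For the converse, let $A=A^*\in\mathcal B$ and $\lambda\in\mathbb R\setminus\sigma_e(A)$. Take a rank one projection $e$ and put $A'=(1-e)A(1-e)+\lambda e\in\mathcal B$. Then $\lambda\in\sigma(A')\setminus\sigma_e(A')$, so $\lambda$ is transient for $A'$ by (1.1) and (1.2). Since $A-A'$ has finite rank, $\lambda$ is transient for $A$.

Apply this to a projection $G\in\mathcal B$. By compactness, $N_n([\epsilon,1-\epsilon])$ is bounded for every $\epsilon>0$. For a projection we have $C_n^*C_n=G_n-G_n^2$ on $H_n$. Hence $G\in\mathcal C(\mathcal F)$.

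Next let $T\in\mathcal B$, let $E$ be a projection commuting with every $P_n$, and put $X=(1-E)TE$. The graph projection
$$G=(E+X)(1+X^*X)^{-1}(E+X)^*$$
belongs to $\mathcal B$, hence to $\mathcal C(\mathcal F)$. Therefore
$$(1-E)TE=(1-E)GE\,(EGE+1-E)^{-1}\in\mathcal C(\mathcal F).\tag{2.4}$$

Finally, suppose $T=T^*\in\mathcal B\setminus\mathcal C(\mathcal F)$. For some $\epsilon>0$ we have $\sup_ns_k((1-P_n)TP_n)>\epsilon$ for all $k$. Put $l_1=0$ and $H_0=\{0\}$. Given $l_k$, choose $n_k$ so that
$$s_{k+\dim H_{l_k}}\big((1-P_{n_k})TP_{n_k}\big)>\epsilon.$$
Then $n_k>l_k$, and $E_k=P_{n_k}-P_{l_k}$ satisfies $s_k((1-P_{n_k})TE_k)>\epsilon$. Choose $l_{k+1}>n_k$ so large that $E_k'=P_{l_{k+1}}-P_{n_k}$ satisfies $s_k(E_k'TE_k)>\epsilon$.

With $E=\sum E_k$ and $X=(1-E)TE$, we have
$$E_k'(XP_{n_k}-P_{n_k}X)E_k=E_k'TE_k$$
for every $k$. This contradicts (2.4). ∎

## 3. Decay of diagonals

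From now on $H$ is either $\ell^2(\mathbb N)$ with $H_n=[e_1,\dots,e_n]$, or $\ell^2(\mathbb Z)$ with $H_n=[e_{-n},\dots,e_n]$. The theorems hold in both cases.

**Definition 3.1.** Let $d=(d_j)_{j\ge1}$ be a sequence of nonnegative numbers.

1. $\mathcal M(d)$ is the set of bounded self-adjoint operators whose matrices satisfy $|a_{ij}|\le d_{|i-j|}$ for $i\ne j$.
2. Self-adjoint operators $A,B$ have *asymptotically equal eigenvalues* if $\max_i|\lambda_i(A_n)-\lambda_i(B_n)|\to0$, where the eigenvalues are listed in increasing order with multiplicity.

**Theorem 3.2.** *The following are equivalent.*

*(a) $F_m(d)\to0$.*

*(b) Every $A\in\mathcal M(d)$ satisfies $\sigma_e(A)=\Lambda_e$.*

*(c) For every $A\in\mathcal M(d)$, each point of $\Lambda$ is essential or transient.*

*(d) Operators in $\mathcal M(d)$ with asymptotically equal eigenvalues have the same essential spectrum.*

*Remarks.* Condition (a) holds in each of the following cases.

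- $\sum d_j<\infty$, since $F_m(d)\le\sum_{j\ge m}d_j$.
- $d_j=o(1/j)$, since $d_j\le\epsilon/j$ for $j\ge m$ gives $F_m(d)^2\le\epsilon^2\sum k^{-2}$.
- $d$ is square summable and supported on the powers of $2$, since then $F_m(d)^2=\sum_{j\ge m}d_j^2$.

Arveson's Szegő-type theorem [1, Theorem 4.5] rests on the formula in the next statement. Its threshold is different.

**Theorem 3.3.** *The formula*
$$\lim_{n\to\infty}\frac{\operatorname{trace}f(A_n)-\operatorname{trace}(P_nf(A))}{\dim H_n}=0$$
*holds for all $A\in\mathcal M(d)$ and all continuous $f$ iff $\sum d_j^2<\infty$.*

Both converses come from the following result, proved in Section 5.

**Proposition 3.4.** *Suppose $F_m(d)\not\to0$. There is a bounded invertible self-adjoint operator $A$ on $\ell^2(\mathbb N)$ such that:*

1. *a positive multiple of $A$ belongs to $\mathcal M(d)$;*
2. *$\mathbb N$ is partitioned into finite sets, called blocks, whose spans reduce $A$;*
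3. *$Ae_z=e_z$ for infinitely many $z$;*
4. *$[0,1]\subseteq\Lambda_e$.*

*If $\sum d_j^2=\infty$, one can also arrange that $\dim\ker A_n=n-o(n)$.*

It is enough to construct counterexamples on $\ell^2(\mathbb N)$, and up to a scalar multiple. To transfer one to $\ell^2(\mathbb Z)$, put a reflected copy on the negative integers and the entry $1$ at the origin. The new sections are unitarily equivalent to $A_n\oplus A_n\oplus1$.

*Proof that (a) implies (b), (c) and (d).* We use Fefferman's theorem (see [11], [3]) in the following form. There is an absolute constant $\kappa$ such that for every nonnegative sequence $h$ with $h_0=0$,
$$\big\|(h_{i+j})_{i,j\ge0}\big\|\le\kappa\sup_mF_m(h).$$

Since $\sum_{j\ge m}d_j^2\le F_m(d)^2$, condition (a) implies $d\in\ell^2$. Let $d^N$ be $d$ with its first $N$ terms replaced by zero. Then
$$F_m(d^N)\le F_m(d),\qquad F_m(d^N)^2\le m\sum_{j>N}d_j^2.$$
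Hence $\sup_mF_m(d^N)\to0$ as $N\to\infty$.

Let $A\in\mathcal M(d)$. The entries of $C_n$ with $|i-j|\le N$ occupy at most $2N$ rows. The remaining entries form at most two matrices, one for each end of the section. Each is dominated entrywise, after reindexing, by a submatrix of $(d^N_{i+j})$. Thus
$$\sup_n s_{2N+1}(C_n)\le2\kappa\sup_mF_m(d^N)\longrightarrow0.$$
So $A\in\mathcal C(\mathcal F)$, and Theorem 2.3 gives (b) and (c). Operators with asymptotically equal eigenvalues have the same essential points, so (b) gives (d). ∎

*Proof that each of (b), (c) and (d) implies (a).* Assume that (a) fails, and take $A$ from Proposition 3.4. Then $0\in\Lambda_e\setminus\sigma(A)$, so (b) fails.

For (c), fix an interval $U\subseteq(-1,1)$ about $0$ which misses $\sigma(A)$. Say that a block is *cut at $n$* if it meets both $[1,n]$ and $(n,\infty)$. All eigenvalues of $A_n$ in $U$ come from blocks cut at $n$.

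Choose $1=p_1<n_1<p_2<n_2<\cdots$ so that each term exceeds all indices in the blocks that meet $[1,p]$, where $p$ is the preceding term. The blocks cut at $n_k$ then lie in $(p_k,p_{k+1})$. Let $A'$ agree with $A$ on these blocks for all $k$, let $A'e_1=0$, and let $A'$ fix all other basis vectors.

Every section of $A'$ has the eigenvalue $0$, so $0\in\Lambda$. The count in any neighborhood of $0$ tends to infinity along $n_k$, whereas $N_{p_k}(U)=1$. Thus $0$ is neither transient nor essential for $A'$.

For (d), use properties 3 and 4 to choose $z_1<z_2<\cdots$ with $Ae_{z_k}=e_{z_k}$ and
$$N_n\Big(\frac{i-1}k,\frac ik\Big)\ge k\qquad(1\le i\le k,\ n\ge z_k).$$
Obtain $B$ from $A$ by changing the diagonal entries at $z_1,z_2,\dots$ to zero. Then $0\in\sigma_e(B)$.

For $z_k\le n<z_{k+1}$, the list of $B_n$ arises from that of $A_n$ by replacing $k$ ones with zeros. If $0\le t<1$, the interval $(t,t+2/k]$ contains either $1$ or one of the displayed intervals, and so contains at least $k$ eigenvalues of $A_n$. Hence the numbers $\nu_A(t),\nu_B(t)$ of eigenvalues not exceeding $t$ satisfy
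$$\nu_A(t)\le\nu_B(t)\le\nu_A(t+2/k)\qquad(t\in\mathbb R).$$
Therefore $|\lambda_i(A_n)-\lambda_i(B_n)|\le2/k$ for all $i$, and (d) fails. ∎

*Proof of Theorem 3.3.* Sufficiency is the Følner argument of Bédos [2]. Counting entries gives the Hilbert–Schmidt bound
$$\|C_n\|_2^2\le2\sum_j\min(j,\dim H_n)\,d_j^2,\tag{3.5}$$
which is $o(\dim H_n)$ when $d\in\ell^2$. On $H_n$ we have
$$P_nA^pP_n-A_n^p=\sum_{k=0}^{p-1}P_nA^{p-1-k}C_nA_n^k.$$
The trace norm of this operator is at most $p\|A\|^{p-1}(\dim H_n)^{1/2}\|C_n\|_2$. This proves the formula for polynomials, and uniform approximation gives it for continuous $f$.

If $d\notin\ell^2$, take $A$ from the last assertion of Proposition 3.4. Choose $f\ge0$ vanishing on $\sigma(A)$ with $f(0)=1$. The quotient in the theorem then tends to $1$. ∎

## 4. Superposition of operators with small rows

In this section we show that, after suitable changes of sign, operators whose rows are small behave as though their ranges were orthogonal. Write $uu^*$ for the operator $\xi\mapsto\langle\xi,u\rangle u$. We need the following refinement, by Kyng, Luh and Song [4], of the theorem of Marcus, Spielman and Srivastava [6].

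**Theorem 4.1** ([4])**.** *For $u_1,\dots,u_p\in\mathbb C^q$ there are signs $\epsilon_i=\pm1$ with*
$$\Big\|\sum\epsilon_iu_iu_i^*\Big\|\le4\Big\|\sum(u_iu_i^*)^2\Big\|^{1/2}\le4\max_i\|u_i\|\,\Big\|\sum u_iu_i^*\Big\|^{1/2}.$$

Iterating such a result with geometrically summable errors is a familiar device; see, for example, [8]. Here it gives a bound independent of the number of operators.

**Lemma 4.2.** *Let $Y$ be a finite set, and let $T_a:K_a\to\ell^2(Y)$ be finitely many contractions on finite dimensional Hilbert spaces. Suppose that $0<\delta\le1/80$ and*
$$\sum_a\|T_a^*e_y\|^2\le\delta^2\qquad(y\in Y).$$
*Then there are diagonal matrices $D_a$ with diagonal entries $\pm1$ such that the operator $T:\bigoplus K_a\to\ell^2(Y)$ given by $T(\xi_a)=\sum D_aT_a\xi_a$ satisfies*
$$\Big\|T^*T-\bigoplus_aT_a^*T_a\Big\|\le80\delta.$$

*Proof.* Regard $u_{a,y}=T_a^*e_y$ as a vector in $K=\bigoplus K_a$, and discard those that vanish. For fixed $y$ these vectors are orthogonal, and
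$$S:=\bigoplus_aT_a^*T_a=\sum_{a,y}u_{a,y}u_{a,y}^*\le1.$$
Choosing the $D_a$ amounts to choosing signed sums $v_y=\sum_a\pm u_{a,y}$, and then $T^*T=\sum_yv_yv_y^*$.

For each $y$, lay off consecutive intervals of lengths $\|u_{a,y}\|^2$ in $[0,\delta^2]$ and mark their midpoints. A *cluster of generation $g\ge0$* is a nonempty set consisting of all the vectors, for one $y$, whose marks lie in a given interval $[i2^{-g}\delta^2,(i+1)2^{-g}\delta^2)$. If a cluster has at least two members, the sum of their squared norms is at most twice the distance between its extreme marks. It is therefore at most $2^{1-g}\delta^2$.

By downward induction on $g$, we attach to each cluster a signed sum $v$ of its members. Let $S_g=\sum vv^*$, summed over the clusters of generation $g$. We start at a generation in which all clusters are singletons, so that $S_g=S$.

Suppose generation $g+1$ has been treated and $S_{g+1}\le2$. A cluster of generation $g$ is either a cluster of generation $g+1$, and keeps its vector, or is the union of two such clusters. List the pairs of vectors arising in the second case as $(x_i,x_i')$. The vectors $u_i=x_i\oplus x_i'\in K\oplus K$ satisfy
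$$\|u_i\|^2\le2^{1-g}\delta^2,\qquad\Big\|\sum u_iu_i^*\Big\|\le4.$$
Theorem 4.1, read in an off-diagonal corner, gives signs with
$$\Big\|\sum\epsilon_ix_i(x_i')^*\Big\|\le8\cdot2^{(1-g)/2}\delta.$$
Attach $x_i+\epsilon_ix_i'$ to the union. Then $\|S_g-S_{g+1}\|\le16\cdot2^{(1-g)/2}\delta$.

The sum of these bounds over $g\ge0$ is less than $80\delta\le1$. So $S_g\le2$ persists through the induction, and $\|S_0-S\|\le80\delta$. The vectors of generation $0$ are the required $v_y$. ∎

## 5. Operators with an interval of essential points

We now prove Proposition 3.4. There are two cases.

*Proof when $\sum d_j^2=\infty$.* For $r=1,2,\dots$, let $x_r$ be the least index not yet used. The series $\sum_{y>x_r}d_{y-x_r}^2$ diverges along some residue class modulo $2^r$. So there is a finite subset $Y_r$ of that class, lying beyond $2^r$, $x_r$ and all used indices, which supports a vector $v_r$ with
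$$\|v_r\|=2,\qquad|v_r(y)|\le d_{y-x_r}.$$
Reserve one further index $z_r>\max Y_r$.

Let $t_r$ be the fractional part of $k\sqrt2$ if $r=k^2$, and let $t_r=0$ otherwise. Put $Ae_{z_r}=e_{z_r}$, and on $\mathbb Ce_{x_r}\oplus\ell^2(Y_r)$ put
$$A=\begin{pmatrix}t_r&v_r^*\\v_r&1\end{pmatrix}.$$
These blocks have norm at most $3$ and no eigenvalues in $(-1,1)$. So $A$ is bounded and invertible, and properties 1–3 hold.

Each $Y_r$ is finite and $\#(Y_r\cap[1,n])\le n2^{-r}$. Thus $\bigcup Y_r$ has density zero, as does $\{z_r\}$. It follows that $x_r\le n$ for all $r\le r(n)$, where $r(n)=n-o(n)$.

For $\log_2n\le r\le r(n)$ we have $A_ne_{x_r}=t_re_{x_r}$. The nonsquares give $\dim\ker A_n=n-o(n)$, and the squares give property 4 by equidistribution. ∎

*Proof when $\sum d_j^2<\infty$.* The model for the construction is the matrix
$$\begin{pmatrix}1&t&0\\t&1&t\\0&t&-1\end{pmatrix}.$$
Its determinant is $-1$ for every $t$, while its $2\times2$ section has the eigenvalue $1-t$. We will replace the two couplings by a convolution and its mirror image.

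**Step 1: separating the three coordinates.** Let $\|x\|_{\mathbb T}$ be the distance from $x$ to $\mathbb Z$. Let $d^\theta$ be the restriction of $d$ to
$$\Omega_\theta=\{j\ge1:\|j\theta-\tfrac13\|_{\mathbb T}<\tfrac1{24}\}.$$
Each $j$ belongs to $\Omega_\theta$ for a set of $\theta\in[0,1]$ of measure $1/12$. By Minkowski's inequality,
$$\int_0^1F_m(d^\theta)\,d\theta\ge F_m(d)/12.$$
Apply the reverse Fatou lemma to the ratios $F_m(d^\theta)/F_m(d)\le1$, along a sequence on which $F_m(d)$ is bounded away from zero. We find that $\limsup_mF_m(d^\theta)>0$ for a set of $\theta$ of positive measure.

Fix an irrational $\theta$ in this set and replace $d$ by $d^\theta$. Now $d$ is supported in $\Omega=\Omega_\theta$, and for some $c>0$ we have $F_m(d)>c$ for infinitely many $m$.

For $p=0,1$ put
$$Z_p=\{x\in\mathbb Z:\|x\theta-\tfrac p6\|_{\mathbb T}<\tfrac1{24}\}.$$
The six sets $Z_p-\Omega$, $Z_p$, $Z_p+\Omega$ are disjoint, because $x\mapsto x\theta$ maps them into open arcs of radius $1/12$ about distinct multiples of $1/6$. All six miss the infinitely many positive $x$ with $1/24<\|x\theta\|_{\mathbb T}<1/12$. By uniform equidistribution, there is an $l_0$ such that any $l\ge l_0$ consecutive integers include at least $l/13$ points of each $Z_p$.

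**Step 2: cells.** A *level* is an interval $[m,m']$ with $m\ge2l_0$ such that the restriction $h$ of $d$ to it satisfies $F_m(h)>c$. There are levels with $m$ arbitrarily large.

Given a level, a value of $p$, and an integer $n>2m'$, put $l=\lfloor m/2\rfloor$. Let $t$ be the multiple of $l$ with $t+l\le n<t+2l$, and put $I=Z_p\cap(t,t+l]$. For $\xi\in\ell^2(I)$ define
$$R^0\xi(y)=\sum_{x\in I}h(y-x)\xi(x),\qquad L^0\xi(y)=\sum_{x\in I}h(x-y)\xi(x).$$
Their ranges are supported in $I+\operatorname{supp}h$ and $I-\operatorname{supp}h$ respectively, and
$$I\cup(I-\operatorname{supp}h)\subseteq(n-2m',n],\qquad I+\operatorname{supp}h\subseteq(n,n+m'].\tag{5.1}$$
The substitution $y\mapsto x+x'-y$ in the $(x,x')$ entry shows that $(R^0)^*R^0=(L^0)^*L^0$.

We claim that $\|R^0\|\ge c/9$. Let $h_k$ be the restriction of $h$ to $[km,(k+1)m)$, and let $\mu_k$ be its sum. The nonnegative function $h_k*1_I$ has sum $\mu_k\,\#I$ and is supported on at most $2m$ points. Also $\#I\ge l/13\ge m/39$. Hence
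$$\|R^0\|^2\ge\frac1{\#I}\sum_k\|h_k*1_I\|^2\ge\frac{\#I}{2m}\sum_k\mu_k^2\ge\frac{c^2}{78},$$
which proves the claim.

Given a *weight* $w\in(0,1]$, multiply $L^0$ and $R^0$ by $w/\|R^0\|$. We call the resulting triple $a=(I_a,L_a,R_a)$ the *cell serving $n$*. It satisfies
$$G_a:=(R_a^*R_a)^{1/2}=(L_a^*L_a)^{1/2},\qquad\|G_a\|=w.$$
The $(y,x)$ entries of $L_a$ and $R_a$ are at most $(9/c)h(|y-x|)$. For a fixed level, weight and $p$, the cell depends on $n$ only through $t$, so distinct cells have disjoint sets $I_a$.

**Step 3: stages.** For each $r\ge1$ put $\rho=r2^r$. Choose $m_r$ so large that
$$\delta=\frac9c\Big(\sum_{j\ge m_r}d_j^2\Big)^{1/2},\qquad\eta=80\delta$$
satisfy
$$\rho^2\eta\le4^{-r}.\tag{5.2}$$
Choose $\rho$ disjoint levels inside some interval $[m_r,b_r]$. Assign each of the weights $k2^{-r}$, $1\le k\le2^r$, to $r$ of these levels.

Having done this for all $r$, choose $n_1<n_2<\cdots$ with $n_r>2b_r$, increasing so fast that
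$$J_r=(n_r-2b_r,\ n_{r+1}+b_r)$$
lies to the left of $J_{r+2}$. *Stage $r$* is the finite set of cells, formed from its weighted levels with $p\equiv r\pmod 2$, that serve some $n\in[n_r,n_{r+1})$.

Fix $r$. Let $Y_-$, $Z$, $Y_+$ be the unions over stage $r$ of the sets $I-\operatorname{supp}h$, $I$, $I+\operatorname{supp}h$. These are disjoint subsets of $J_r$. They are also disjoint from the sets of all other stages: by Step 1 if the parities differ, and by the choice of the $n_r$ if they agree.

For given $x$ and $j$, at most one cell of the stage has $x\in I_a$ and $j$ in its level. Therefore, for every index $y$, each of the sums
$$\sum_a\|R_a^*e_y\|^2,\qquad\sum_a\|L_a^*e_y\|^2,\qquad\sum_{a:\,y\in I_a}\|G_ae_y\|^2$$
is at most $\delta^2$. For the last sum, note that $\|G_ae_y\|=\|R_ae_y\|$.

Put $K=\bigoplus\ell^2(I_a)$ and $G=\bigoplus G_a$, and let $\iota_a:\ell^2(I_a)\to\ell^2(Z)$ be the inclusion. Apply Lemma 4.2 to each of the families $R_a$, $L_a$ and $\iota_aG_a$. We obtain operators
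$$\tilde R(\xi_a)=\sum D_aR_a\xi_a,\qquad\tilde L(\xi_a)=\sum D_a'L_a\xi_a,\qquad E(\xi_a)=\sum D_a''\iota_a\xi_a$$
from $K$ to $\ell^2(Y_+)$, $\ell^2(Y_-)$ and $\ell^2(Z)$ such that
$$\|\tilde R^*\tilde R-G^2\|\le\eta,\qquad\|\tilde L^*\tilde L-G^2\|\le\eta,\qquad\|GE^*EG-G^2\|\le\eta.\tag{5.3}$$
The operator $EE^*$ is diagonal, and its entry at $x$ counts the cells with $x\in I_a$. So $\|E\|^2\le\rho$.

Put $R=\tilde RE^*$ and $L=\tilde LE^*$. On $\ell^2(Y_-)\oplus\ell^2(Z)\oplus\ell^2(Y_+)$ define
$$A^{(r)}=\begin{pmatrix}1&L&0\\L^*&1&R^*\\0&R&-1\end{pmatrix}.$$
Let $A$ be the direct sum of all the $A^{(r)}$ and the identity on the unused indices. Each off-diagonal entry comes from at most one cell, so $|a_{ij}|\le(9/c)d_{|i-j|}$ for $i\ne j$.

**Step 4: $A$ is bounded and invertible.** By (5.3), both $R^*R$ and $L^*L$ are within $\rho\eta$ of $EG^2E^*$, and
$$\|EG^2E^*\|=\|GE^*EG\|\le1+\eta.$$
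Using (5.2), we get
$$\|R\|^2\le2,\qquad\|L\|^2\le2,\qquad1-L^*L+R^*R\ge\tfrac12.$$
The equation $A^{(r)}(y,x,z)=(y',x',z')$ is equivalent to
$$y=y'-Lx,\qquad z=Rx-z',\qquad(1-L^*L+R^*R)x=x'-L^*y'+R^*z'.$$
So the $A^{(r)}$ and their inverses are bounded uniformly in $r$. Thus $A$ is bounded and invertible, and it has properties 1–3.

**Step 5: eigenvalues of the sections.** Fix a dyadic rational $w\in(0,1]$. Let $n_r\le n<n_{r+1}$, with $r$ so large that $w$ is a weight of stage $r$ and $\eta\le w^2/2$.

There are $r$ cells of weight $w$ serving $n$ in this stage. Choose an eigenvector of $G_a$ with eigenvalue $w$ for each of them. These span an $r$-dimensional subspace $V\subseteq K$ on which $G=w$. For $f\in V$ put
$$\psi=(-\tilde Lf,\ wEf,\ 0).$$
By (5.1), $\psi\in H_n$ and $P_n\tilde Rf=0$. If $\|f\|=1$, then (5.3) gives
$$\|\psi\|^2\ge\|EGf\|^2\ge w^2-\eta\ge w^2/2.$$

Put $g=E^*Ef-f$. Then $\|g\|\le\rho$, and $wGg=(GE^*EG-G^2)f$ has norm at most $\eta$. By (5.3) again, both $\|w\tilde Lg\|^2$ and $\|w\tilde Rg\|^2$ are at most $\eta^2+\eta\rho^2$. Multiplying out, we find
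$$\big(A-(1-w)\big)\psi=\Big(w\tilde Lg,\ \ E(G^2-\tilde L^*\tilde L)f,\ \ w\tilde Rf+w\tilde Rg\Big).$$
The projection $P_n$ removes the term $w\tilde Rf$. Hence
$$\|(A_n-(1-w))\psi\|^2\le2(\eta^2+\eta\rho^2)+\rho\eta^2\le5\cdot4^{-r}\le\frac{10\cdot4^{-r}}{w^2}\,\|\psi\|^2.$$

The vectors $\psi$ form an $r$-dimensional space. So $A_n$ has at least $r$ eigenvalues within $\sqrt{10}\,2^{-r}/w$ of $1-w$. Since $r\to\infty$ as $n\to\infty$, the point $1-w$ is essential. These points are dense in $[0,1]$ and $\Lambda_e$ is closed, which proves property 4. ∎

## 6. Applications

Suppose $d$ is nonincreasing. Then $F_m(d)\ge md_{2m}$, so (1.3) is equivalent to $jd_j\to0$. In this case explicit examples give more than Theorem 3.2.

We start with two band matrices on $\ell^2(\mathbb N)$.

- $S$ annihilates $e_1$ and interchanges $e_{2t}$ with $e_{2t+1}$ for $t\ge1$.
- $T$ interchanges $e_1$ with $e_3$, and $e_{2t}$ with $e_{2t+3}$ for $t\ge1$.

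In each of the sections $S_t$ and $T_t$, every odd $u$ with $3\le u\le t$ is paired with a smaller index, and the remaining basis vectors are annihilated. Fix each such $u$, send its $S$-partner to its $T$-partner, and match the unpaired indices. If $t$ is even, it is unpaired in both sections and may be matched with itself. Thus

$$S_t\text{ and }T_t\text{ are conjugate by a permutation fixing }e_t.\tag{6.1}$$

*Remark.* The point $0$ is a transient point of $\Lambda$ for both operators, and all their sections have the same eigenvalues. Yet $0\in\sigma(S)$, while $T^2=1$. This gives the answer to Arveson's question mentioned in the introduction.

To move the discrepancy into the essential spectrum, we repeat the example at infinitely many scales. For $k,t\ge1$, let $\phi_{k,t}$ be the Haar vector supported on
$$\Delta_{k,t}=((t-1)2^k,\ t2^k],$$
equal to $2^{-k/2}$ on the first half and $-2^{-k/2}$ on the second. These vectors form an orthonormal basis of $\ell^2(\mathbb N)$. Let $V_k$ be the closed span of $\phi_{k,1},\phi_{k,2},\dots$.

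**Theorem 6.2.** *Let $d$ be nonincreasing, with $jd_j\not\to0$. There are $A,B\in\mathcal M(d)$ such that $A_n$ and $B_n$ are unitarily equivalent for every $n$, while $0\in\sigma_e(A)$ and $B$ is invertible.*

*Proof.* By monotonicity, the set $\mathcal K=\{k:2^kd_{2^{k+2}}\ge c\}$ is infinite for some $c>0$. For $k\in\mathcal K$, let $A$ and $B$ act on $V_k$ by the matrices $S$ and $T$. On the other $V_k$, let both be the identity. Then $\ker A$ is infinite dimensional and $B^2=1$.

The contribution of $V_k$ to the $(i,j)$ entry of $A-1$ or $B-1$ has modulus at most $2^{-k}$. It vanishes unless $k\in\mathcal K$ and $|i-j|<2^{k+2}$. If $i\ne j$ and $k_0$ is the least such $k$, the entry has modulus at most
$$2^{1-k_0}\le(2/c)\,d_{2^{k_0+2}}\le(2/c)\,d_{|i-j|}.$$
So both operators lie in $\mathcal M(d)$ after multiplication by $c/2$.

Fix $n$, and define $t_k$ by $n\in\Delta_{k,t_k}$. Let $H'$ and $H''$ be the closed spans of the $\phi_{k,t}$ with $t<t_k$ and with $t\le t_k$, respectively. Then $H'\subseteq H_n\subseteq H''$.

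By (6.1), some unitary on $H''$ intertwines the compressions of $A$ and $B$, preserves $H'$, and is the identity on $H''\ominus H'$. Such a unitary preserves $H_n$, so it intertwines $A_n$ and $B_n$. ∎

The same basis gives the two middle entries of the table in the introduction. The outer entries follow from Theorem 3.2 and Proposition 3.4.

**Theorem 6.3.** *Let $d_j=j^{-\alpha}$ with $1/2<\alpha\le1$. Put $\omega(n)=n^{2-2\alpha}$ if $\alpha<1$, and $\omega(n)=\log n$ if $\alpha=1$.*

1. *If $A\in\mathcal M(d)$, every real $\lambda\notin\sigma_e(A)$ has a neighborhood $U$ with $N_n(U)=O(\omega(n))$.*
2. *There are an invertible $B\in\mathcal M(d)$ and a constant $c>0$ such that $\dim\ker B_n\ge c\,\omega(n)$ for all large $n$.*

*Proof.* By (3.5), $\|C_n\|_2^2=O(\omega(n))$. Lemma 2.2 now gives the first assertion.

For the second, put
$$\beta=\frac{2-2\alpha}{2\alpha-1},\qquad q_k=2^{\lfloor\beta k\rfloor},\qquad l_k=2^kq_k.$$
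Then $l_k\asymp2^{k/(2\alpha-1)}$, $q_k\asymp l_k^{2-2\alpha}$, and $2^{-k}q_k^{-1/2}\asymp l_k^{-\alpha}$.

Let $W_k$ be the tensor power of $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ of size $q_k$. Divide the basis of $V_k$ into consecutive groups of $q_k$ vectors, and let $B$ act on $V_k$ as $T\otimes W_k$, with $T$ permuting the groups. Then $B=B^*$ and $B^2=1$.

The contribution of $V_k$ to the $(i,j)$ entry of $B$ is $O(l_k^{-\alpha})$, and it vanishes unless $|i-j|<4l_k$. Summing a geometric series shows that a positive multiple of $B$ lies in $\mathcal M(d)$.

If $l_k<n$, then $n$ lies in the support of a group with index $t\ge2$. Some $b<t$ is paired by $T$ with an index greater than $t$: take $b=1$ if $t=2$, and otherwise the largest even number below $t$. The $q_k$ vectors of group $b$ lie in $H_n$, and $B$ maps them into $H_n^\perp$. Hence, for large $n$,
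$$\dim\ker B_n\ge\sum_{l_k<n}q_k\ge c\,\omega(n).\qquad∎$$

*Remark.* For an arbitrary sequence violating (1.3), Theorem 3.2 provides eigenvalue lists that are asymptotically equal. We have not determined whether they can always be made exactly equal, as they are in Theorem 6.2.
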